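\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hwe}{hwe}
\DeclareMathOperator{\wwe}{wwe}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\low}{low}

\title[Weights of negative type]{Weights of negative type and \\ the minimum distance of the dual code}
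\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By the MacWilliams identities, the minimum distance of a dual code can be read off from the Hamming weight enumerator of the code. For most other weights the identities fail, but this consequence of them sometimes survives.

We find all pairs of weights $w,v$ on a finite field for which the $w$-weight enumerator of a linear code determines the minimum $v$-distance of its dual: $w$ must be of negative type, and $v$ must be, up to scaling, the word length defined by the Fourier support of $w$. For every other pair there are codes with equal enumerators whose dual distances are arbitrarily large and differ by a constant factor. For example, over $\F_p$, $p \geq 5$, the Lee weight enumerator determines the Hamming distance of the dual but not its Lee distance, and the Euclidean weight enumerator determines no distance of the dual at all. The classification extends to finite Frobenius rings, under a restriction on $v$.
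\end{abstract}

\maketitle

\section{Introduction}

The Hamming weight enumerators of a linear code $C \subseteq \F_q^n$ and of its dual code are tied together by the identities of MacWilliams \cite{macwilliams}:
\[ \hwe_{C^\perp}(X,Y) = \frac{1}{\size{C}} \hwe_C(X+(q-1)Y, X-Y) . \]
One of their main uses is to find the minimum distance of $C^\perp$. This number is one of Delsarte's four fundamental parameters of $C$, and it exceeds by one the strength of $C$ as an orthogonal array \cite{delsarte}.

Any weight $w$ on the alphabet, extended additively to words, has an enumerator $\wwe_C(y) = \sum_{c \in C} y^{w(c)}$. In Wood's terminology, $w$ \emph{respects duality} if $\wwe_C$ and the length of $C$ always determine $\wwe_{C^\perp}$. The Lee weight on $\Z/4\Z$ does so \cite{hammons}, but most of what is known is negative. Duality is not respected by the Lee weight on $\Z/m\Z$ for $m \geq 5$ \cite{abdelghany-wood}, by the homogeneous weight on $\Z/m\Z$ for composite $m \geq 6$ \cite{wood:homogeneous}, or by many maximally symmetric weights on chain rings and matrix rings \cite{wood:maximal}. Wood \cite{wood:fields} recently proved the same for the weights on $\F_q$ that satisfy a list of symmetry, nondegeneracy, and genericity conditions. Identities can be recovered by passing to enumerators in more variables \cite{gluesing, bariffi}, but these need more information about $C$ than $\wwe_C$ provides.

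These results say that something about $C^\perp$ is missing from $\wwe_C$. They do not say that anything essential is missing. The dual codes in \cite{wood:fields} are told apart by how many words of one small weight they contain, and in the examples worked out there the two duals have the same minimum distance. So we ask: \emph{When does the $w$-weight enumerator of a code determine the minimum distance of its dual?} There is no reason to measure the dual with the same weight, and we allow a second weight $v$.

The main result, Theorem~\ref{thm:main}, answers this question for all pairs of weights on all finite fields. Say that $w$ has \emph{negative type} if its nontrivial Fourier coefficients are real and nonpositive, and let $w^*$ be word length with respect to the support of those coefficients. If $w$ has negative type, then $\wwe_C$ determines the minimum $w^*$-distance of $C^\perp$ and, apart from rescalings, no other minimum distance. If $w$ does not have negative type, it determines none. Whenever a distance is not determined, it is not determined even up to a factor $1+o(1)$. The same holds over finite Frobenius rings for a class of weights $v$ that includes the Lee and Euclidean weights on every $\Z/m\Z$.

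Both directions have consequences for the weights already studied. The Lee weight on $\Z/m\Z$, for odd $m \geq 5$, has no MacWilliams identities, and yet its enumerator determines the Hamming distance of the dual exactly. Taking $v=w$, we show in Theorem~\ref{thm:selfdual} that the enumerator of a weight on $\F_q$ determines the dual distance in that same weight if and only if the weight is a multiple of the Hamming weight of a self-dual direct sum decomposition of $\F_q$. This replaces the hypotheses of the main theorem of \cite{wood:fields} by an explicit list of exceptions, and it moves the failure to the minimum distance itself. A stronger form of the conjecture on power weights in \cite{wood:fields} also follows (Corollary~\ref{cor:power}).

The proof runs as follows. Poisson summation writes $\wwe_C$, suitably normalized, as a sum over $C^\perp$ of monomials in certain rational functions $u_b(y)$, all of which vanish at $y=1$. When $w$ has negative type, the leading terms of these monomials cannot cancel, and so the order of vanishing is a minimum distance (Section~\ref{sec:dual}). This is an analogue of the power moment identities of Pless \cite{pless} and of Sidelnikov's inequality \cite{sidelnikov}.

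The converse takes more work. In Section~\ref{sec:relations} we produce an integer polynomial relation among the $u_b$ whose terms of least $v$-degree all have the same sign. The principle behind this step, that such a relation exists unless a positive point obstructs it, is that of Einsiedler and Tuncel \cite{einsiedler-tuncel} and of positive tropical geometry \cite{speyer-williams}; we prove what we need directly. In Sections~\ref{sec:construction} and \ref{sec:final} we build two dual codes whose lightest words spell out the two sides of the relation and whose other words contribute equally. Like Wood, we prescribe weights by perturbing a simplex-like code, but we do so in the dual. Making the words of one coset lighter than all their differences is in the spirit of the locally dense codes of \cite{dms}.

\section{Preliminaries} \label{sec:prelims}

Throughout, $R$ is a finite Frobenius ring; the main examples are $\F_q$ and $\Z/m\Z$. A \emph{linear code} is a left submodule $C \subseteq R^n$, and its \emph{dual code} is the right submodule
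\[ C^\perp = \{ e \in R^n \colon c \cdot e = 0 \text{ for all } c \in C \} , \]
where $c \cdot e = \sum_i c_i e_i$.

We use the following facts from \cite{wood:duality}. We have $\size{C}\,\size{C^\perp} = \size{R}^n$, and every right submodule of $R^n$ is the dual of a linear code. There is a \emph{generating character} $\chi$ of the additive group of $R$: every additive character can be written uniquely as $r \mapsto \chi(rb)$, and uniquely as $r \mapsto \chi(br)$, and $\ker \chi$ contains no nonzero one-sided ideal. For $f \colon R \to \C$ put
\[ \widehat f(b) = \sum_{r \in R} f(r) \chi(rb), \quad \text{so that} \quad f(r) = \frac{1}{\size{R}} \sum_{b \in R} \widehat f(b) \chi(-rb) . \]
Then the Poisson summation formula reads
\begin{equation} \label{eq:poisson}
\sum_{c \in C} \prod_{i=1}^n f(c_i) = \frac{1}{\size{C^\perp}} \sum_{e \in C^\perp} \prod_{i=1}^n \widehat f(e_i) .
\end{equation}

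A \emph{weight} is a function $w \colon R \to \Z$ that vanishes at $0$ and is positive elsewhere. No symmetry and no triangle inequality are assumed. The weight of a word is the sum of the weights of its entries. We write $w_{\max}$ for the largest value of $w$ on $R$, and $\sym(w)$ for the group of units $a$ such that $w(ra) = w(r)$ for all $r$. For a submodule $E \subseteq R^n$, let $d_w(E)$ be the least weight of a nonzero word of $E$, with $d_w(0) = \infty$.

\begin{defn}
Let $w,v$ be weights on $R$. We say that $w$ \emph{determines the dual $v$-distance} if $d_v(C^\perp) = d_v(D^\perp)$ whenever $C$ and $D$ are linear codes of the same length with $\wwe_C = \wwe_D$.
\end{defn}

A weight $w$ that respects duality determines the dual $w$-distance.

Given $w$, let $\mu = \widehat w(0)/\size{R}$ be its average value, and set
\[ c_b = -\widehat w(b)/\size{R} \quad (b \neq 0), \qquad S = \{ b \neq 0 \colon c_b \neq 0 \} . \]
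Fourier inversion and $w(0)=0$ give
\begin{equation} \label{eq:expansion}
w(r) = \mu - \sum_{b \in S} c_b \chi(-rb), \qquad \mu = \sum_{b \in S} c_b .
\end{equation}

\begin{lem} \label{lem:S}
The set $S$ generates the additive group of $R$, and $jS = S$ for every integer $j$ prime to the characteristic of $R$. The elementary symmetric functions of the numbers $c_b$, $b \in S$, are rational.
\end{lem}

\begin{proof}
If $S$ lay in a proper subgroup, some $r \neq 0$ would satisfy $\chi(rb)=1$ for all $b \in S$, and \eqref{eq:expansion} would give $w(r)=0$. The values of $\chi$ are $m$th roots of unity, where $m$ is the characteristic of $R$. The Galois automorphism that raises these to the power $j$ sends $c_b$ to $c_{jb}$. This proves the other two statements.
\end{proof}

\begin{defn}
The weight $w$ has \emph{negative type} if $c_b$ is a positive real number for every $b \in S$. For $r \in R$, let $w^*(r)$ be the least $k \geq 0$ such that $r$ is a sum of $k$ elements of $S$.
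\end{defn}

The name comes from the theory of metric embeddings \cite{schoenberg}. By Lemma~\ref{lem:S}, $w^*$ is a weight, and $w^*(jr) = w^*(r)$ for all $j$ prime to the characteristic.

\begin{defn}
A weight $v$ is \emph{admissible} if it takes its least positive value only at units, and $\widehat v(a) \neq 0$ for some unit $a$.
\end{defn}

\emph{Every weight on a field is admissible}, because $\sum_{a \neq 0} \widehat v(a) = -\widehat v(0) \neq 0$. We can now state the main result.

\begin{thm} \label{thm:main}
Let $w$ and $v$ be weights on a finite Frobenius ring $R$, with $v$ admissible. \textup{(}If $R$ is a field, $w$ and $v$ are arbitrary.\textup{)} The following are equivalent.
\begin{enumerate}
\item The weight $w$ determines the dual $v$-distance.
\item The weight $w$ has negative type, and there are a number $\kappa>0$ and a unit $a$ such that $v(r) = \kappa\, w^*(ra)$ for all $r \in R$.
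\end{enumerate}
If these conditions fail, then there are integers $0 < \delta < \delta'$ such that, for every $N \geq 1$, there exist linear codes $C,D$ of the same length with
\[ \wwe_C = \wwe_D, \qquad d_v(C^\perp) = N\delta, \qquad d_v(D^\perp) = N\delta' . \]
\end{thm}

\section{Dual codewords and orders of vanishing} \label{sec:dual}

In this section we prove that (2) implies (1). Admissibility is not needed for this direction.

Let $f(r) = y^{w(r)}$ and $F(y) = \widehat f(0) = \sum_r y^{w(r)}$. Define
\[ u_b = \widehat f(b)/F \in K(y), \qquad b \in R, \]
where $K$ is the cyclotomic field generated by the values of $\chi$. Then $u_0=1$. For $b \neq 0$, the function $u_b$ takes the value $1$ at $y=0$ and the value $0$ at $y=1$. We write $\ord$ for the order of vanishing at $y=1$. For a word $e \in R^n$, put $u^e = \prod_i u_{e_i}$. With this notation, \eqref{eq:poisson} becomes
\begin{equation} \label{eq:Z}
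\wwe_C = \frac{F^n}{\size{C^\perp}} \sum_{e \in C^\perp} u^e .
\end{equation}

\begin{lem} \label{lem:orders}
Substitute $y = \exp(-t)$, and let $b \neq 0$. Then $u_b = c_b t + O(t^2)$. If $w$ has negative type, then the first nonzero term in the expansion of $u_b$ is a positive multiple of $t^{w^*(b)}$.
\end{lem}

\begin{proof}
By \eqref{eq:expansion},
\[ f(r) = \exp(-\mu t) \sum_{k \geq 0} \frac{t^k}{k!} \Bigl( \sum_{b \in S} c_b \chi(-rb) \Bigr)^k . \]
Comparing this with the inversion formula gives, for every $b \in R$,
\[ \widehat f(b) = \size{R} \exp(-\mu t) \sum_{k \geq 0} \frac{t^k}{k!} \sum_{\substack{b_1, \ldots, b_k \in S \\ b_1 + \cdots + b_k = b}} c_{b_1} \cdots c_{b_k} . \]
Both statements follow on dividing by $\widehat f(0) = \size{R} + O(t)$.
\end{proof}

\begin{thm} \label{thm:positive}
Let $w$ have negative type, and let $C \subsetneq R^n$ be a linear code. Then $d_{w^*}(C^\perp)$ is the least $j$ for which
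\[ \frac{1}{\size{C}} \sum_{c \in C} w(c)^j \neq \frac{1}{\size{R}^n} \sum_{x \in R^n} w(x)^j . \]
In particular, $w$ determines the dual $w^*$-distance.
\end{thm}

\begin{proof}
Let $d = d_{w^*}(C^\perp)$. By Lemma~\ref{lem:orders}, each $u^e$ begins with a positive multiple of $t^{w^*(e)}$. So \eqref{eq:Z} gives
\[ \frac{\wwe_C}{\size{C}} = \frac{F^n}{\size{R}^n} \bigl( 1 + A t^d + O(t^{d+1}) \bigr), \qquad A>0 . \]
The coefficients of $(-t)^j/j!$ in $\wwe_C/\size{C}$ and in $F^n/\size{R}^n$ are the two moments in the statement. They therefore agree for $j<d$ and differ for $j=d$. The moments of $C$ can be computed from $\wwe_C$, and $\wwe_C$ also detects the remaining case $C=R^n$.
\end{proof}

\section{Some polynomial relations} \label{sec:relations}

We now look for cancellation among the monomials $u^e$. Dividing $w$ by a constant changes neither the polynomial relations among the $u_b$, nor $w^*$, nor whether $w$ has negative type. So in this section we assume that the values of $w$ have greatest common divisor $1$.

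Let $\Z[X]$ be the polynomial ring in variables $X_b$, $b \in R \setminus \{0\}$, and set $X_0=1$. For a word $e$, write $X^e = \prod_i X_{e_i}$. Give $X_b$ the \emph{$v$-degree} $v(b)$, so that $X^e$ has $v$-degree $v(e)$. For $P \neq 0$, let $\low(P)$ be the least $v$-degree of a term of $P$. Call $P$ \emph{$v$-positive} if $\low(P)>0$ and all the terms of $v$-degree $\low(P)$ have positive coefficients. A product of $v$-positive polynomials is $v$-positive.

The first lemma completes a form that vanishes unusually fast at $y=1$ to an exact relation. Its proof is that of the valuative criterion for integral dependence.

\begin{lem} \label{lem:valuation}
Let $H \in \Z[X]$ be nonzero, with nonnegative coefficients and with all its terms of the same $v$-degree $\Delta>0$. Suppose that
\[ \frac{\ord H(u)}{\Delta} > \frac{\ord u_{b_0}}{v(b_0)} \]
for some $b_0 \neq 0$. Then there is a $v$-positive $P \in \Z[X]$ with $P(u)=0$.
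\end{lem}

\begin{proof}
After replacing $H$ by a large power, we may assume that
\[ \ord H(u) \geq \bigl( \Delta/v(b_0) + 1 \bigr) \ord u_{b_0} . \]
The function $H(u)$ is nonzero, since it is positive at $y=0$. For $b \neq 0$, put
\[ k_b = \lfloor \Delta/v(b) \rfloor + 1, \qquad g_b = u_b^{k_b}/H(u) . \]
Then $X_b^{k_b}$ has $v$-degree greater than $\Delta$, and $\ord g_{b_0} \leq 0$. Let $B \subseteq K(y)$ be the $\Q$-algebra generated by all the $u_b$ and $g_b$. We claim that the $g_b$ generate the unit ideal of $B$.

Suppose not, so that they lie in a prime ideal $\mathfrak p$ of $B$. By \cite[Theorem~10.2]{matsumura}, there is a valuation ring $V \supseteq B$ of $K(y)$ whose maximal ideal $\mm$ meets $B$ in $\mathfrak p$. Since $K$ is algebraic over $\Q$, we have $K \subseteq V$. From $u_b^{k_b} = g_b H(u)$ we see that $u_b \in \mm$ for all $b \neq 0$. Fourier inversion now gives
\[ \frac{y^{w(r)}}{F} = \frac{1}{\size{R}} \sum_{b \in R} u_b \chi(-rb) \equiv \frac{1}{\size{R}} \pmod{\mm}, \qquad r \in R . \]
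Dividing by the case $r=0$ shows that every $y^{w(r)}$ lies in the group $1+\mm$. The exponents have greatest common divisor $1$, so $y \in 1+\mm$. Hence $K[y] \subseteq V$, and every polynomial that does not vanish at $y=1$ is a unit of $V$. As $\ord g_{b_0} \leq 0$, it follows that $1/g_{b_0} \in V$. This contradicts $g_{b_0} \in \mm$ and proves the claim.

Thus $1 = Q(u,g)$ for some $Q \in \Q[X,Y]$, each of whose terms involves at least one of the variables $Y_b$. Let $j$ be the degree of $Q$ in these variables. Then
\[ H^j - H^j\, Q\bigl(X, (X_b^{k_b}/H)_b \bigr) \]
is a polynomial that vanishes at $u$. Every term subtracted from $H^j$ has $v$-degree greater than $j\Delta$. Clearing denominators gives $P$.
\end{proof}

The second lemma supplies a suitable $H$ when $w$ does not have negative type. It uses P\'olya's theorem \cite{polya}: if a real form $\Phi$ is positive at every nonzero point with nonnegative coordinates, then the product of $\Phi$ with a sufficiently high power of the sum of the variables has positive coefficients.

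\begin{lem} \label{lem:polya}
Suppose $w$ does not have negative type. Then there is a nonzero homogeneous polynomial $H$ in the variables $X_b$, $b \in S$, with nonnegative integer coefficients, that vanishes at the point $\mathbf c = (c_b)_{b \in S}$.
\end{lem}

\begin{proof}
Let $\sigma_j$ be the elementary symmetric polynomials in these variables, and set
\[ \Phi = \sum_{j=1}^{\size{S}} \bigl( \mu^j \sigma_j - \sigma_j(\mathbf c)\, \sigma_1^j \bigr)^2 \sigma_1^{2(\size{S}-j)} . \]
This form has rational coefficients by Lemma~\ref{lem:S}, and it vanishes at $\mathbf c$ because $\sigma_1(\mathbf c) = \mu$. It is nonnegative at real points.

Suppose $\Phi(x)=0$ for a nonzero point $x$ with nonnegative coordinates. Scale $x$ so that $\sigma_1(x) = \mu$. Then $\sigma_j(x) = \sigma_j(\mathbf c)$ for all $j$, so $x$ is a rearrangement of $\mathbf c$. This would make every $c_b$ positive, contrary to hypothesis. So P\'olya's theorem applies, and we take $H$ to be a positive integer multiple of $\sigma_1^i \Phi$ for large $i$.
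\end{proof}

\begin{prop} \label{prop:relation}
Suppose that condition \textup{(2)} of Theorem~\textup{\ref{thm:main}} fails. Then there are nonzero $P_+, P_- \in \Z[X]$, with nonnegative coefficients, such that
\begin{itemize}
\item $0 < \low(P_+) < \low(P_-)$;
\item for every unit $a$, the substitution $X_b \leftarrow u_{ba}$ takes $P_+$ and $P_-$ to the same rational function.
\end{itemize}
\end{prop}

\begin{proof}
We first find a $v$-positive polynomial that vanishes at $u$. If the ratios $(\ord u_b)/v(b)$, $b \neq 0$, are not all equal, apply Lemma~\ref{lem:valuation} with $H = X_b$, where $b$ has the largest ratio and $b_0$ the smallest.

Suppose the ratios are all equal. Then $w$ does not have negative type, for otherwise $v$ would be a multiple of $w^*$ by Lemma~\ref{lem:orders}. The same lemma shows that $\ord u_b = 1$ for $b \in S$, so $v$ is constant on $S$. Take $b_0 \in S$ and $H$ as in Lemma~\ref{lem:polya}, of ordinary degree $i$. Then $i>0$ and $\Delta = i\, v(b_0)$. Moreover $H(u) = H(\mathbf c) t^i + O(t^{i+1})$ has order greater than $i$. So Lemma~\ref{lem:valuation} applies in this case too.

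Now let $a$ be a unit. Condition (2) also fails for the weight $v'(r) = v(ra^{-1})$, so some $v'$-positive polynomial vanishes at $u$. Renaming each variable $X_b$ as $X_{ba^{-1}}$ turns it into a $v$-positive polynomial $P_a$ that vanishes under $X_b \leftarrow u_{ba}$.

Write $\prod_a P_a = P_+ - P_-$ by separating the terms according to their signs. Evaluating at $y=0$ shows that the coefficients of the product sum to zero, so $P_- \neq 0$. The product is $v$-positive, which gives the inequalities.
\end{proof}

\section{Constructing codes from a relation} \label{sec:construction}

In this section $v$ is admissible. The terms of $P_+$ or $P_-$ will be represented by a set of words $T \subseteq R^k$. Such a set is far from linear, and so we need a linear map that singles it out by weight. The map is built from two words that can be told apart only when they are seen exactly.

\begin{lem} \label{lem:beta}
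There are words $\beta_0, \beta_1$ over $R$, of the same length, such that $v(\beta_0) < v(\beta_1)$ and every coset of every nonzero left ideal contains equally many entries of $\beta_0$ and of $\beta_1$.
\end{lem}

\begin{proof}
Consider the functions $\rho \colon R \to \C$ that sum to zero on every such coset. If $a$ is a unit, then $\rho(r) = \chi(ra)$ is one of them, because $\chi$ is nontrivial on every nonzero left ideal. By admissibility, we can choose $a$ so that $\sum_r \rho(r) v(r) \neq 0$.

The conditions on $\rho$ are linear with rational coefficients. Hence there is also an integer-valued solution with $\sum_r \rho(r) v(r) > 0$. Let $\beta_1$ contain $\rho(r)$ copies of each $r$ with $\rho(r)>0$, and let $\beta_0$ contain $-\rho(r)$ copies of each $r$ with $\rho(r)<0$. The lengths agree because $R$ itself is a nonzero left ideal.
\end{proof}

Over a field one can simply take $\beta_0 = (0)$ and $\beta_1 = (1)$.

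For $T \subseteq R^k$, define a homomorphism of right modules
\[ \psi_T \colon R \oplus R^k \to R^L \]
as follows. The word $\psi_T(s,z)$ begins with $z$ and continues with one block for each $z' \in R^k$. The entries of that block are
\begin{equation} \label{eq:block}
bs + \lambda \cdot (z - z's),
\end{equation}
where $\lambda$ runs over $R^k$, and $b$ runs over the entries of $\beta_0$ if $z' \in T$ and over the entries of $\beta_1$ if $z' \notin T$. The length $L$ does not depend on $T$. For $i=0,1$, let $M_i$ be the monomial $(X^{\beta_i})^{\size{R}^k}$.

\begin{lem} \label{lem:selector}
If $s$ is not a unit, then $X^{\psi_T(s,z)}$ does not depend on $T$. There is a monomial $M$, independent of $T$ and $z$, such that
\[ X^{\psi_T(1,z)} = \begin{cases} M M_0 X^z, & z \in T, \\ M M_1 X^z, & z \notin T. \end{cases} \]
\end{lem}

\begin{proof}
If $s$ is not a unit, then the kernel of $b \mapsto bs$ is a nonzero left ideal. By Lemma~\ref{lem:beta}, the words $\beta_0 s$ and $\beta_1 s$ are rearrangements of each other. So a change of $T$ only rearranges the entries of the blocks \eqref{eq:block}.

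Let $s=1$ and $z' \neq z$. As $\lambda$ varies, $\lambda \cdot (z-z')$ is uniformly distributed over the nonzero left ideal generated by the entries of $z-z'$. By Lemma~\ref{lem:beta}, the monomial of this block is the same for $\beta_0$ as for $\beta_1$, and it depends only on $z-z'$. As $z'$ varies, $z-z'$ runs once through the nonzero elements of $R^k$. The product $M$ of these monomials is therefore independent of $T$ and $z$. The remaining block, $z'=z$, consists of $\size{R}^k$ copies of $\beta_0$ or of $\beta_1$.
\end{proof}

\begin{prop} \label{prop:maps}
Suppose that condition \textup{(2)} of Theorem~\textup{\ref{thm:main}} fails. Then, for some $k$ and $L$, there are homomorphisms of right modules $\psi_+, \psi_- \colon R \oplus R^k \to R^L$ with these properties.
\begin{enumerate}
\item[(a)] If $s$ is not a unit, then $u^{\psi_+(s,z)} = u^{\psi_-(s,z)}$ for all $z$.
\item[(b)] If $s$ is a unit, then $\sum_z u^{\psi_+(s,z)} = \sum_z u^{\psi_-(s,z)}$.
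\item[(c)] The numbers $d_\pm = \min_z v(\psi_\pm(1,z))$ satisfy $d_+ < d_-$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $P_\pm$ from Proposition~\ref{prop:relation}. They have no constant terms, and the number of $z \in R^k$ for which $X^z$ is a given nonconstant monomial tends to infinity with $k$. So, for large $k$, there are subsets $T_\pm \subseteq R^k$ with $\sum_{z \in T_\pm} X^z = P_\pm$. Take $k$ so large that also $\size{R}^k \geq k v_{\max}$, and let $\psi_\pm = \psi_{T_\pm}$.

Lemma~\ref{lem:selector} gives (a), and it gives
\[ \sum_z X^{\psi_+(1,z)} - \sum_z X^{\psi_-(1,z)} = M (M_0 - M_1)(P_+ - P_-) . \]
If $s$ is a unit, the right side vanishes under $X_b \leftarrow u_{bs}$. Since $\psi_\pm(1,z)s = \psi_\pm(s,zs)$, this is (b).

Finally, $\low(M_1) - \low(M_0) \geq \size{R}^k \geq k v_{\max}$, while every $z \in R^k$ has $v(z) \leq k v_{\max}$. So the minimum in (c) is attained on $T_\pm$, and $d_\pm = \low(MM_0) + \low(P_\pm)$.
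\end{proof}

The words $\psi_\pm(1,z)$ need not be the lightest words in the images of $\psi_\pm$. We will make them the lightest by adding coordinates, using the following word.

\begin{lem} \label{lem:x}
There is a word $x$, having a unit among its entries, such that $v(xr) \geq v(x)+1$ for every nonzero $r \notin \sym(v)$.
\end{lem}

\begin{proof}
Let $x'$ contain $v_{\max} - v(b)$ copies of each $b \in R$. For a unit $r$,
\[ v(x'r) - v(x') = \frac12 \sum_{b \in R} \bigl( v(br) - v(b) \bigr)^2 , \]
and this integer is positive unless $r \in \sym(v)$. Let $b_0$ be a unit at which $v$ takes its least positive value, and form $x$ by appending $v(x')+1$ copies of $b_0$ to $x'$. If $r$ is a unit, then $v(b_0 r) \geq v(b_0)$, and the claim follows. If $r$ is a nonzero nonunit, then so is $b_0 r$, and $v(b_0 r) \geq v(b_0)+1$ by admissibility. In that case the appended entries alone contribute at least $v(x)+1$ to $v(xr)$.
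\end{proof}

\section{Final arguments} \label{sec:final}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
If (2) holds, then $d_v(C^\perp) = \kappa\, d_{w^*}(C^\perp)$, because $C^\perp a = C^\perp$. So (1) follows from Theorem~\ref{thm:positive}.

Suppose (2) fails. It suffices to prove the last assertion of the theorem. Take $\psi_\pm$ from Proposition~\ref{prop:maps} and $x$ from Lemma~\ref{lem:x}. Given $N$, let $J = NLv_{\max}$, let $\xi$ consist of $J$ copies of $x$, and let $\Gamma = (R^k)^N$. For a vector $\alpha = (\alpha_\gamma)_{\gamma \in \Gamma} \in R^\Gamma$, put
\[ s(\alpha) = \sum_{\gamma} \alpha_\gamma \in R, \qquad z(\alpha) = (z_1(\alpha), \ldots, z_N(\alpha)) = \sum_\gamma \gamma \alpha_\gamma \in \Gamma . \]
Encode $\alpha$ as the word whose \emph{head} is $(\xi \alpha_\gamma)_{\gamma \in \Gamma}$ and whose \emph{tail} is
\[ \bigl( \psi_\pm(s(\alpha), z_1(\alpha)), \ldots, \psi_\pm(s(\alpha), z_N(\alpha)) \bigr) . \]
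Both encodings are homomorphisms of right modules, and they are injective because $x$ has a unit entry. Their images $E_+$ and $E_-$ have the same length and the same size. Let $C$ and $D$ be the linear codes with $C^\perp = E_+$ and $D^\perp = E_-$.

We first compare the enumerators. For $s \in R$ and $z \in \Gamma$, let
\[ G(s,z) = \sum_{\substack{\alpha \colon s(\alpha)=s, \\ z(\alpha)=z}} \ \prod_{\gamma \in \Gamma} u^{\xi \alpha_\gamma} , \]
so that
\begin{equation} \label{eq:sum}
\sum_{e \in E_\pm} u^e = \sum_{s \in R} \sum_{z \in \Gamma} G(s,z) \prod_{i=1}^N u^{\psi_\pm(s,z_i)} .
\end{equation}
By property (a), the terms in which $s$ is not a unit do not depend on the sign.

Now let $s$ be a unit. For $g \in \Gamma$, replacing $(\alpha_\gamma)$ by $(\alpha_{\gamma-g})$ rearranges the head, preserves $s(\alpha)$, and adds $g\, s(\alpha)$ to $z(\alpha)$. Hence $G(s,z) = G(s,z+gs)$ for all $g$, and $G(s,z)$ does not depend on $z$. The contribution of $s$ to \eqref{eq:sum} is therefore
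\[ G(s,0) \Bigl( \sum_{z \in R^k} u^{\psi_\pm(s,z)} \Bigr)^N , \]
which does not depend on the sign, by property (b). It follows from \eqref{eq:Z} that $\wwe_C = \wwe_D$.

It remains to find the minimum distances. Suppose $\alpha$ has exactly one nonzero entry, in position $\gamma = (\gamma_1, \ldots, \gamma_N)$, and this entry lies in $\sym(v)$. Then its codeword has weight
\[ J v(x) + \sum_{i=1}^N v(\psi_\pm(1,\gamma_i)) . \]
The least such weight is $J v(x) + N d_\pm$, and this is at most $J(v(x)+1)$ because $d_\pm \leq L v_{\max}$. Every other nonzero $\alpha$ has two nonzero entries or has a nonzero entry outside $\sym(v)$. By Lemma~\ref{lem:x} and $v(x) \geq 1$, its head alone has weight at least $J(v(x)+1)$. Thus
\[ d_v(E_\pm) = N \bigl( L v_{\max} v(x) + d_\pm \bigr) . \]
The two numbers in parentheses do not depend on $N$. By property (c), they can be taken as $\delta$ and $\delta'$.
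\end{proof}

\section{Weights that determine their own dual distance}

In this section $R = \F_q$ has characteristic $p$, and $\chi(r) = \exp(2\pi i \tr(r)/p)$, where $\tr$ is the trace to $\F_p$. We make the case $v=w$ of Theorem~\ref{thm:main} explicit.

Let $\F_q = U_1 \oplus \cdots \oplus U_h$ be a decomposition into nonzero $\F_p$-subspaces, not necessarily of equal dimensions. Its \emph{block weight} counts the nonzero components of an element. The weight determines the $U_i$, as the maximal subspaces on which it is at most $1$. The \emph{dual decomposition} of $\F_q$ has the summands
\[ U_i' = \{ b \colon \tr(b U_j) = 0 \text{ for all } j \neq i \} . \]
Call the decomposition \emph{self-dual} if there is an $a \in \F_q^\times$ such that the $U_i'$ are the subspaces $aU_i$, in some order.

\begin{thm} \label{thm:selfdual}
A weight $w$ on $\F_q$ determines the dual $w$-distance if and only if it is a multiple of the block weight of a self-dual decomposition.
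\end{thm}

\begin{proof}
The block weight of any decomposition is
\[ r \mapsto \sum_{i=1}^h \Bigl( 1 - \frac{1}{\size{U_i'}} \sum_{b \in U_i'} \chi(-rb) \Bigr) . \]
So a multiple $w$ of it has negative type, and $w^*$ is the block weight of the dual decomposition. For such a weight, condition (2) with $v=w$ says exactly that the decomposition is self-dual. It remains to show that condition (2), with $v=w$, forces $w^*$ to be a block weight.

Assume, then, that $w$ has negative type and that $w(r) = \kappa\, w^*(ra)$. Define a symmetric $\F_p$-bilinear form by $\langle r,b \rangle = \tr(a^{-1} rb)$, and let
\[ S(r) = \{ b \in S \colon \langle r,b \rangle \neq 0 \} . \]
Because $w^*$ is invariant under $\F_p^\times$, averaging \eqref{eq:expansion} over $\F_p^\times$ gives
\begin{equation} \label{eq:measure}
w^*(r) = \frac{p}{\kappa (p-1)} \sum_{b \in S(r)} c_b ,
\end{equation}
in which every $c_b$ is positive. For $s,s' \in S$, write $s \sim s'$ if $S(s)$ meets $S(s')$. This relation is reflexive and symmetric. Since $S(s+s') \subseteq S(s) \cup S(s')$, formula \eqref{eq:measure} shows that $s \sim s'$ implies $w^*(s+s') < 2$. That is,
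\begin{equation} \label{eq:closed}
s \sim s' \quad \Longrightarrow \quad s+s' \in S \cup \{0\} .
\end{equation}

The relation is also transitive. Let $b \in S(s) \cap S(s')$ and $b' \in S(s') \cap S(s'')$, and suppose that $s \not\sim s''$. Then $\langle s,b' \rangle = \langle s'',b \rangle = 0$, so $b+b'$ pairs nontrivially with both $s$ and $s''$. On the other hand, $s' \in S(b) \cap S(b')$, so $b+b' \in S$ by \eqref{eq:closed}. This shows that $s \sim s''$, a contradiction.

Let $V_1, \ldots, V_h$ be the equivalence classes, each with $0$ adjoined. If $s \sim s'$ and $s+s' \neq 0$, then $S(s+s')$ is a nonempty subset of $S(s) \cup S(s')$, so $s+s'$ lies in the same class. Thus each $V_i$ is an $\F_p$-subspace. They span $\F_q$ by Lemma~\ref{lem:S}. If $r_i \in V_i$, the sets $S(r_i)$ are pairwise disjoint, and \eqref{eq:measure} gives
\[ w^*(r_1 + \cdots + r_h) = \sum_i w^*(r_i) = \size{\{ i \colon r_i \neq 0 \}} . \]
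So the sum of the $V_i$ is direct, and $w^*$ is its block weight.
\end{proof}

\begin{rem}
None of the weights in the main theorem of \cite{wood:fields} determines its own dual distance. Those weights take their least positive value on a single $\sym(w)$-orbit. A block weight with this property has blocks of one size $Q$, since $\sym(w)$ permutes the blocks transitively. Then $u_b = \bigl( (1-y)/(1+(Q-1)y) \bigr)^{w^*(b)}$. If the decomposition is self-dual, \eqref{eq:Z} is a MacWilliams identity and $w$ respects duality, which the weights of that theorem do not.
\end{rem}

\section{Examples}

\begin{ex}
A weight $w$ on $\F_q$ determines the dual Hamming distance if and only if $\widehat w(b)$ is a negative real number for all $b \neq 0$. Over a prime field, Lemma~\ref{lem:S} shows that $w^*$ is always the Hamming weight. So the Hamming distance and its multiples are the only dual distances that any weight on $\F_p$ can determine.
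\end{ex}

\begin{ex}
The decomposition $\F_8 = \F_2 \oplus \ker(\tr)$ is its own dual. Its block weight therefore determines its own dual distance, although the blocks have different sizes.
\end{ex}

We turn to $\Z/m\Z$, with $\chi(r) = \exp(2\pi i r/m)$ and with residues represented in the interval $(-m/2, m/2]$. For $\ell \geq 1$, the \emph{power weight} is $w^{(\ell)}(r) = \size{r}^\ell$. The cases $\ell=1$ and $\ell=2$ are the Lee and Euclidean weights. All power weights are admissible. Indeed, their least positive value is taken only at $\pm1$, and their Fourier coefficient at $1$ equals
\[ \sum_r \bigl( \size{r}^\ell - (m/4)^\ell \bigr) \cos(2\pi r/m) , \]
in which no term is positive and the term $r=0$ is negative.

\begin{ex} \label{ex:lee}
Let $w$ be the Lee weight and $h = \lfloor m/2 \rfloor$. The second difference $w(r+1) - 2w(r) + w(r-1)$ is a sum of point masses $2,-1,-1$ at $0,h,-h$. Taking Fourier transforms gives
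\[ \widehat w(b) = - \frac{1 - \cos(2\pi hb/m)}{1 - \cos(2\pi b/m)}, \qquad b \neq 0 . \]
So the Lee weight always has negative type. If $m$ is odd, then $h$ is a unit and $w^*$ is the Hamming weight: the Lee weight enumerator determines the Hamming distance of the dual. If $m$ is even, then $w^*$ equals $1$ on odd residues and $2$ on nonzero even residues.

For $m=5$, the relation of Proposition~\ref{prop:relation} can be written down. Here $u_{-b} = u_b$, $F = 1+2y+2y^2$, and
\[ u_1 + u_2 = \frac{(1-y)(2+y)}{F}, \qquad u_1 u_2 = \frac{(1-y)^2(1+y-y^2)}{F^2} . \]
Eliminating $y$ shows that the symmetric polynomials
\begin{align*}
P_+ &= X_1^2 + X_2^2 + 4X_1^3 + X_1^2 X_2 + X_1 X_2^2 + 4X_2^3 , \\
P_- &= 7 X_1 X_2 + X_1^4 + 3 X_1^2 X_2^2 + X_2^4
\end{align*}
agree at $(u_1,u_2)$. When $v$ is the Lee weight, $\low(P_+) = 2$ and $\low(P_-) = 3$. When $v$ is the Hamming weight, both equal $2$, in agreement with Theorem~\ref{thm:positive}.
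\end{ex}

\begin{ex} \label{ex:euclid}
We have $1 - \cos 2\theta < 4(1 - \cos\theta)$ unless $\cos\theta = 1$. By \eqref{eq:expansion}, a weight of negative type on $\Z/m\Z$ therefore satisfies $w(2) < 4w(1)$. So for $\ell \geq 2$ and $m \geq 4$, the weight $w^{(\ell)}$ does not have negative type, and it determines the dual $v$-distance for no admissible $v$.
\end{ex}

\begin{cor} \label{cor:power}
The weight $w^{(\ell)}$ on $\Z/m\Z$ determines its own dual distance if and only if $m \leq 3$ or $(m,\ell) = (4,1)$.
\end{cor}

\begin{proof}
For $m \leq 3$ it is the Hamming weight. For $m \geq 4$, Example~\ref{ex:euclid} leaves only the Lee weight. By Example~\ref{ex:lee}, we have $w^* = w$ if $m=4$. If $m$ is odd, then $w^*$ takes one positive value and $w$ takes at least two. If $m \geq 6$ is even, then $w^*$ takes two positive values and $w$ takes at least three. In these cases condition (2) fails.
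\end{proof}

In particular, $w^{(\ell)}$ does not respect duality when $\ell \geq 2$ and $m \geq 4$, as conjectured in \cite{wood:fields}.

Three matters are left open. Over rings that are not fields, we have not classified the pairs in which $v$ is inadmissible. The lengths of our codes grow exponentially with $N$, so they do not show whether the \emph{relative} distances of asymptotically good duals can differ. Finally, our construction always has $\delta'/\delta \leq 2$. For weights of negative type the ratio of the two dual distances must be bounded, by Theorem~\ref{thm:positive}, but for other weights we expect that it is not.

\begin{conj}
Let $w$ be a weight on $\F_q$ that does not have negative type. Then there are pairs of linear codes $C,D$ of the same length, with $\wwe_C = \wwe_D$, for which $D^\perp \neq 0$ and $d_w(D^\perp)/d_w(C^\perp)$ is arbitrarily large.
\end{conj}

\end{document}
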